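\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Sc}{R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Sh}{S}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}

\title{An Elementary Blow-Up Analysis of Type I Harmonic Ricci Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

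\begin{document}

\begin{abstract}
In \cite{dim}, Di Matteo proved that blow-ups of a complete Type I harmonic Ricci flow subconverge to gradient shrinking solitons, and that these are non-trivial at Type I singular points. We give a short proof of this theorem in its full generality. It needs no reduced length, pseudolocality theorem, Gaussian heat kernel bound or rigidity theorem for solitons. Instead we use one explicit supersolution of the heat equation, which bounds the first moment of a conjugate heat solution and also yields a polynomial barrier for the curvature.
\end{abstract}

\maketitle

\section{Introduction}
A singularity of a geometric flow is usually studied by magnifying it. One then has to show that the magnified flows converge to a self-similar solution, and that this limit still sees the singularity. This article deals with both problems for the harmonic Ricci flow of M\"uller \cite{mul}.

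Let $M^n$ be a connected manifold, $N$ a closed Riemannian manifold and $\alpha(t)$ a smooth positive \emph{coupling function}. Metrics $g(t)$ on $M$ and maps $\phi(t)\colon M\to N$ form a \emph{harmonic Ricci flow} if
\begin{equation}\label{hrf}
\partial_t g=-2\cS,\qquad \partial_t\phi=\tau_g\phi,\qquad\text{where}\quad \cS:=\Ric-\alpha\nabla\phi\otimes\nabla\phi
\end{equation}
and $\tau_g\phi$ is the tension field. The trace of $\cS$ is $\Sh:=\Sc-\alpha|\nabla\phi|^2$. The flow is \emph{complete} if every $g(t)$ is.

\begin{definition}
A harmonic Ricci flow on $[0,T)$, $T<\infty$, is of \emph{Type I} if $|\Rm|\le K/(T-t)$ for some $K$. A point $p$ is \emph{singular} if $|\Rm|$ is unbounded on $U\times[0,T)$ for every neighbourhood $U$ of $p$. It is a \emph{Type I singular point} if $|\Rm|(p_i,t_i)\ge c/(T-t_i)$ for some $c>0$, $p_i\to p$ and $t_i\nearrow T$.
\end{definition}

For Type I Ricci flows, Naber \cite{nab} obtained shrinking solitons as blow-up limits. Enders, M\"uller and Topping \cite{emt} deduced their non-triviality from Perelman's pseudolocality theorem \cite{per}. For coupled flows, P.~Shi \cite{shi} treated closed limits, and Guo, Huang and Phong \cite{guo} treated real valued $\phi$. The general result is the main theorem of Di Matteo \cite{dim}, which is what we reprove here.

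\begin{theorem}\label{main}
Let $(M,g(t),\phi(t))$ be a complete Type I harmonic Ricci flow on $[0,T)$, with non-increasing coupling function $\alpha(t)\in[\underline\alpha,\overline\alpha]\subset(0,\infty)$. Given $p\in M$ and $\lambda_j\nearrow\infty$, set
\[
g_j(t):=\lambda_j g(T+t/\lambda_j),\qquad \phi_j(t):=\phi(T+t/\lambda_j),\qquad \alpha_j(t):=\alpha(T+t/\lambda_j),\qquad t\in[-\lambda_jT,0).
\]
\begin{itemize}
\item[(i)] A subsequence of $(M,g_j(t),\phi_j(t),p)$ converges in the pointed Cheeger--Gromov sense to a complete harmonic Ricci flow on $(-\infty,0)$ with constant coupling function $\alpha_\infty:=\lim_{t\nearrow T}\alpha(t)$.
\item[(ii)] Every subsequential limit is a normalized gradient shrinking soliton in canonical form.
\item[(iii)] If $p$ is singular, in particular if it is a Type I singular point, then the limit metric is not flat. Hence the limit is not locally isometric to the Gaussian soliton.
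\end{itemize}
\end{theorem}

The proof in \cite{dim} extends to \eqref{hrf} the reduced length based at the singular time, the pseudolocality theorem and a rigidity theorem for solitons. The work closest to ours is that of Mantegazza and M\"uller \cite{man} on closed Ricci flows; see also Cao and Zhang \cite{cao}. From \cite{man} we take the idea of evaluating Perelman's entropy on a conjugate heat solution based at the singular time. Their proof also avoids pseudolocality. It relies on two-sided Gaussian bounds, which come from Perelman's differential Harnack inequality, his non-collapsing theorem and the concentration inequality of Hein and Naber \cite{hei}. For the non-compact case they suggest assuming that the initial metric is uniformly non-collapsed. We need neither these tools nor this assumption.

To state the two results that we use in their place, translate time and rescale once. This does not change the flows $(g_j,\phi_j)$, and it gives
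\begin{equation}\label{H}\tag{H}
\begin{gathered}
(M,g(t),\phi(t))\text{ is a complete harmonic Ricci flow on }[-4,0),\\
|\Rm|\le K/\tau\ \text{ with }\ \tau:=-t,\qquad \dot\alpha\le0,\qquad \underline\alpha\le\alpha\le\overline\alpha.
\end{gathered}
\end{equation}
We fix $p\in M$ and write $d:=d_{g(t)}(p,\cdot)$, $B_t(x,r):=B_{g(t)}(x,r)$, $\square:=\partial_t-\Delta$ and $\square^*:=-\partial_t-\Delta+\Sh$.

\begin{theorem}\label{entropy}
Under \eqref{H}, there is a positive solution $u=(4\pi\tau)^{-n/2}e^{-f}$ of $\square^*u=0$ on $M\times[-1,0)$ with
\begin{equation}\label{moment}
\int_Mu\,dV=1,\qquad \int_Md\,u\,dV\le A\sqrt\tau
\end{equation}
for a constant $A$. Moreover, the quantities
\[
\vartheta(t):=\tau^{-n/2}\Vol_{g(t)}B_t(p,\sqrt\tau),\qquad
D:=2\tau\Big(\big|\cS+\nabla^2f-\tfrac{g}{2\tau}\big|^2+\alpha\big|\tau_g\phi-\langle\nabla\phi,\nabla f\rangle\big|^2\Big)u
\]
satisfy $\inf_{[-1/2,0)}\vartheta>0$ and $\int_{-1/2}^0\int_MD\,dV\,dt<\infty$.
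\end{theorem}

\begin{theorem}\label{regular}
There are $\e,\Lambda,r_1>0$, depending only on $n,N,\underline\alpha,\overline\alpha,K$, with the following property. Assume \eqref{H} and set $Q:=|\Rm|^2+|\nabla^2\phi|^2+|\nabla\phi|^4$. If $Q(\cdot,-1)<\e$ on $B_{-1}(p,\Lambda)$, then $Q\le1$ on $B_{-1}(p,r_1)\times[-1,0)$.
\end{theorem}

Unlike pseudolocality, Theorem \ref{regular} needs the Type I bound, but it has no volume or isoperimetric hypothesis. It is modelled on the non-degeneracy of blow-up for semilinear heat equations, due to Giga and Kohn \cite{gig}, and its proof is a single application of the maximum principle. A related local estimate for Ricci flows with bounded Ricci curvature is proved in \cite{kot}.

Section \ref{prelim} introduces the supersolution and derives the curvature estimates from it. Section \ref{sss} recalls solitons. Theorems \ref{entropy} and \ref{regular} are proved in Sections \ref{sent} and \ref{sreg}, and Theorem \ref{main} in Section \ref{smain}. No result of \cite{dim} or \cite{man} is used. Apart from the evolution equations of the flow, we quote only standard facts of Riemannian geometry and linear parabolic theory, each stated where it is needed.

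Constants $C,C_k,\dots$ depend only on $n,N,\underline\alpha,\overline\alpha,K$ and on their index. Geometric quantities refer to $g(t)$. The rescaling $(\lambda g(t/\lambda),\phi(t/\lambda))$ with $\lambda\ge1$ preserves \eqref{H} with the same constants.

\section{Preliminary Estimates for Type I Flows}\label{prelim}
We assume \eqref{H} and recall from \cite{mul} the following pointwise formulas:
\begin{gather}
\square\Sh=2|\cS|^2+2\alpha|\tau_g\phi|^2-\dot\alpha|\nabla\phi|^2\ge\tfrac2n\Sh^2,\qquad
\Div\cS=\tfrac12\nabla\Sh-\alpha\langle\tau_g\phi,\nabla\phi\rangle,\label{Sev}\\
\square|\nabla\phi|^2\le-2|\nabla^2\phi|^2+C|\nabla\phi|^4.\label{gradev}
\end{gather}
For higher derivatives we only need the schematic equations
\begin{align*}
(\nabla_t-\Delta)\nabla\phi&=\Rm*\nabla\phi+\Rm^N*\nabla\phi*\nabla\phi*\nabla\phi,\\
(\partial_t-\Delta)\Rm&=\Rm*\Rm+\alpha*\nabla^2(\nabla\phi\otimes\nabla\phi)+\alpha\Rm*\nabla\phi*\nabla\phi.
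\end{align*}
Give $\nabla^k\phi$ and $\nabla^{k-2}\Rm$ the weight $k$. Differentiating in space and commuting derivatives shows that the heat operator of a tensor of weight $k$ in this list is a sum of products of at least two such tensors, of total weight $k+2$. The coefficients involve only $\alpha$ and covariant derivatives of $\Rm^N$, so they are bounded. Set
\[
J_1:=|\nabla\phi|^2,\qquad J_k:=|\nabla^k\phi|^2+|\nabla^{k-2}\Rm|^2\quad(k\ge2).
\]
Then, for $k\ge2$,
\begin{equation}\label{Jev}
\square J_k\le-2J_{k+1}+C_k\sum\big(J_kJ_{k_1}\cdots J_{k_m}\big)^{1/2},
\end{equation}
where the sum runs over $m\ge2$ and $k_1+\dots+k_m=k+2$ with $k_i\ge1$. By Young's inequality, \eqref{gradev} and \eqref{Jev} imply that $Q=J_1^2+J_2$ satisfies
\begin{equation}\label{Qev}
\square Q\le c\,Q^{3/2},\qquad c=c(n,N,\overline\alpha).
\end{equation}

\subsection{A Supersolution of the Heat Equation}
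The next lemma rests on Hamilton's distance distortion estimate \cite[Section 17]{ham1}. Shifting the distance by a multiple of the parabolic scale is a device of Perelman \cite[Sections 8 and 10]{per}.

\begin{lemma}\label{rho}
There are constants $C_1\ge1$ and $A>1$ such that
\[
\rho:=\sqrt{d^2+\tau}-A\sqrt\tau
\]
is locally Lipschitz on $M\times[-4,0)$ and satisfies
\[
|\nabla\rho|\le1,\qquad \partial_t\rho\ge\frac{2C_1}{\sqrt\tau},\qquad\Delta\rho\le\frac{C_1}{\sqrt\tau}.
\]
The second inequality holds at each point for almost every $t$. The third holds at each time, both in the barrier sense and in the sense of distributions.
\end{lemma}

Note that $d-A\sqrt\tau\le\rho\le d$ and $\rho(p,t)<0$. The sets $\{\rho(\cdot,t)\le L\}$ are therefore compact, and they shrink as $t$ increases.

\begin{proof}
Since $\cS\le\Ric$, we have $\partial_tg\ge-Cg/\tau$. So on compact time intervals the minimizing geodesics from $p$ to a given compact set stay in a fixed compact set, and $d$ is locally Lipschitz. Let $\gamma\colon[0,\ell]\to M$ be a unit speed minimizing $g(t)$-geodesic. The second variation formula with $\chi(s)=\min\{1,s/\sqrt\tau,(\ell-s)/\sqrt\tau\}$ gives
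\[
\int_\gamma\cS(\dot\gamma,\dot\gamma)\le\int_\gamma\Ric(\dot\gamma,\dot\gamma)\le(n-1)\int_0^\ell\dot\chi^2+\int_\gamma(1-\chi^2)\Ric(\dot\gamma,\dot\gamma)\le\frac C{\sqrt\tau}.
\]
Hence $\partial_td\ge-C/\sqrt\tau$ wherever this derivative exists. The Laplacian comparison theorem gives $\Delta d\le(n-1)/d+C/\sqrt\tau$ away from $p$, in both senses. Thus $r:=\sqrt{d^2+\tau}$, which is smooth near $p$, satisfies $|\nabla r|\le1$, $\partial_tr\ge-C_1/\sqrt\tau$ and $\Delta r\le C_1/\sqrt\tau$ for some $C_1\ge1$. Take $A:=6C_1$.
\end{proof}

We can now compare with functions of $\rho$ as if space were a line.

\begin{lemma}\label{touch}
Let $F(z,t)$ be a $C^2$ function, convex and non-decreasing in $z$, and let $w$ be smooth. Suppose that $w\le F(\rho,t)$ at all points near $(x_0,t_0)$ with $t\le t_0$, where $t_0>-4$, and that equality holds at $(x_0,t_0)$. Then $\square w\ge(F_t-F_{zz})(\rho,t)$ at $(x_0,t_0)$.
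\end{lemma}

\begin{proof}
Let $\tau_0=-t_0$. Choose a smooth function $\rho_0$ touching $\rho(\cdot,t_0)$ from above at $x_0$, with $\Delta\rho_0(x_0)\le2C_1/\sqrt{\tau_0}$. Necessarily $|\nabla\rho_0|(x_0)\le1$. By Lemma \ref{rho}, $\tilde\rho:=\rho_0-4C_1(\sqrt\tau-\sqrt{\tau_0})$ lies above $\rho$ for $t\le t_0$, and $\square\tilde\rho\ge0$ at $(x_0,t_0)$. So $w-F(\tilde\rho,t)$ has a local maximum there among times $t\le t_0$, and
\[
\square w\ge F_t+F_z\square\tilde\rho-F_{zz}|\nabla\tilde\rho|^2\ge F_t-F_{zz}.\qedhere
\]
\end{proof}

\subsection{Derivative Estimates}
On closed manifolds the estimates of this subsection are in \cite{mul}. We prove them because $M$ may be non-compact and no bound on $\nabla\phi$ is assumed. We combine a barrier of Keller--Osserman type, in the spirit of Chen's lower bound for the scalar curvature \cite{che}, with W.-X.~Shi's test function \cite{wshi}.

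\begin{lemma}\label{riccati}
If $w$ is smooth and $\square w\le B^2-w^2$ on $M\times[a,b]$, where $B\ge0$ and $[a,b]\subset[-4,0)$, then $w\le B+1/(t-a)$.
\end{lemma}

\begin{proof}
For $z<L$ and $t>a$, the function $F:=B+(t-a)^{-1}+6(L-z)^{-2}$ satisfies $F_t-F_{zz}>B^2-F^2$. The region $\{\rho<L,\ a<t\le b\}$ is relatively compact in $M\times[a,b]$, and $F(\rho,t)\to\infty$ as $\rho\to L$ or $t\to a$. If $w<F(\rho,t)$ failed in this region, Lemma \ref{touch} would give $\square w>B^2-w^2$ at an earliest point of failure. Now let $L\to\infty$.
\end{proof}

\begin{proposition}\label{deriv}
For $t\in[-2,0)$ we have $\Sh\ge-n/2$ and $J_k\le C_k\tau^{-k}$ for all $k\ge1$.
\end{proposition}

\begin{proof}
By \eqref{Sev}, Lemma \ref{riccati} applies to $w=-2\Sh/n$ with $B=0$ and $a=-4$. It gives $\Sh\ge-n/2$ for $t\ge-3$. Since $\alpha J_1=\Sc-\Sh$, we get $J_1\le C$ for $t\in[-3,-1]$.

Suppose that $J_1,\dots,J_k$ are bounded for $t\in[-2-\frac1k,-1]$. On this interval, \eqref{gradev}, \eqref{Jev} and the bound on $\Rm$ give
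\[
\square J_k\le-J_{k+1}+C,\qquad\square J_{k+1}\le-J_{k+2}+C\big(1+J_{k+1}^{3/2}\big),
\]
with constants depending on $k$. Put $w:=(\beta+J_k)J_{k+1}$ with $\beta:=1+32\sup J_k$. We have
\[
2|\nabla J_k||\nabla J_{k+1}|\le8J_k^{1/2}J_{k+1}J_{k+2}^{1/2}\le\tfrac12J_{k+1}^2+\beta J_{k+2},
\]
and so $\square w\le-\frac12J_{k+1}^2+C(1+J_{k+1}^{3/2})\le C-w^2/C$. Lemma \ref{riccati}, applied to $w/C$, bounds $J_{k+1}$ for $t\in[-2-\frac1{k+1},-1]$. By induction the claim holds on $[-2,-1]$. Rescaling gives it at all later times.
\end{proof}

\section{Shrinking Solitons}\label{sss}
\begin{definition}
A harmonic Ricci flow on $(-\infty,0)$ is a \emph{gradient shrinking soliton in canonical form}, with potential $f$, if
\begin{equation}\label{soliton}
\cS+\nabla^2f=\frac g{2\tau},\qquad\tau_g\phi=\langle\nabla\phi,\nabla f\rangle,
\end{equation}
and if $g(t)=\tau\psi_t^*g(-1)$, $\phi(t)=\phi(-1)\circ\psi_t$ and $f(t)=f(-1)\circ\psi_t$. Here $\psi_t$ are the diffeomorphisms generated by $\tau^{-1}\nabla^{g(-1)}f(-1)$ with $\psi_{-1}=\mathrm{id}$. The soliton is \emph{normalized} if $\Sh+|\nabla f|^2=f/\tau$. The \emph{Gaussian soliton} is Euclidean space with a constant map and $f=|x|^2/4\tau$.
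\end{definition}

The following is standard; compare \cite[Section 2]{mul}.

\begin{lemma}\label{canonical}
Consider a complete harmonic Ricci flow on $(-\infty,0)$ with $|\cS|\le C/\tau$. Suppose that $f$ satisfies \eqref{soliton} and that $u=(4\pi\tau)^{-n/2}e^{-f}$ solves $\square^*u=0$. Then, after adding a constant to $f$, the flow is a normalized gradient shrinking soliton in canonical form.
\end{lemma}

\begin{proof}
The equation $\square^*u=0$ reads
\begin{equation}\label{fev}
\partial_tf=-\Delta f+|\nabla f|^2-\Sh+\frac n{2\tau}.
\end{equation}
With the trace of \eqref{soliton}, it becomes $\partial_tf=|\nabla f|^2$. Since $|\nabla^2f|\le C/\tau$, the field $-\nabla f$ grows at most linearly, locally uniformly in time. Its flow $\chi_t$, with $\chi_{-1}=\mathrm{id}$, therefore exists for all $t<0$. By \eqref{hrf} and \eqref{soliton}, none of $\tau^{-1}\chi_t^*g$, $\phi\circ\chi_t$ and $f\circ\chi_t$ depends on $t$. So we can take $\psi_t=\chi_t^{-1}$.

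Taking the divergence of the first equation in \eqref{soliton}, and using its trace, the second equation and \eqref{Sev}, we find $\nabla\Sh=2\cS(\nabla f,\cdot)=\nabla(f/\tau-|\nabla f|^2)$. Thus $\tau(\Sh+|\nabla f|^2)-f$ is constant in space. By self-similarity it is also constant in time.
\end{proof}

\section{Entropy Based at the Singular Time}\label{sent}
\subsection{A Concentrated Conjugate Heat Solution}
We use two standard facts.
\begin{itemize}
\item[(a)] On a complete manifold, bounds on all $|\nabla^k\Rm|$ give a radius $r>0$ on which each $\exp_x$ is a local diffeomorphism. On the Euclidean ball of radius $r$, the pulled-back metric is uniformly equivalent to the Euclidean one and has bounded derivatives of all orders. All constants depend only on $n$ and the curvature bounds; see \cite[Section 4]{ham2}.
\item[(b)] Let $w\ge0$ solve a uniformly parabolic equation $\partial_sw=a^{ij}\partial_i\partial_jw+b^i\partial_iw+c\,w$ on $B_{4r}\times[0,\frac32]$, where $B_{4r}\subset\R^n$. Then $\sup_{B_r}|\partial^kw|(\cdot,\frac12)\le C\inf_{B_r}w(\cdot,\frac32)$. Here $C$ depends only on $n,k,r$, the ellipticity, and bounds on the coefficients and their \emph{spatial} derivatives. This is the Harnack inequality \cite{mos,aro} followed by interior energy estimates for the equation differentiated in space.
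\end{itemize}

\begin{lemma}\label{local}
There is $r_0\in(0,\frac14)$ with the following property. Let $t\in[-1,0)$, $x\in M$ and $B:=B_t(x,r_0\sqrt\tau)$. If $u\ge0$ solves $\square^*u=0$ on $B_t(x,\sqrt\tau)\times[2t,t/2]$, then for all $k\ge0$
\begin{equation}\label{harnack}
\sup_B\tau^{k/2}|\nabla^ku|(\cdot,t)\le C_k\inf_Bu(\cdot,2t),\qquad \tau|\nabla u|^2(x,t)\le C\,u(x,t)\,u(x,2t).
\end{equation}
If in addition $\int_Bu(\cdot,2t)\,dV_{g(2t)}\le1$, then
\begin{equation}\label{supbound}
\tau^{k/2}|\nabla^ku|(x,t)\le C_k/\Vol_{g(t)}(B).
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $t=-1$, and pull back by the exponential map of $g(-1)$ at $x$. By Proposition \ref{deriv} and $\partial_tg=-2\cS$, the bounds in (a) persist for times in $[-2,-\frac12]$. So (b), with time reversed, gives the first estimate. This implies \eqref{supbound}, because the volume forms at times $t$ and $2t$ are comparable.

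The second estimate is Glaeser's inequality \cite{gla}. Let $U:=u(x,-2)$; we may assume $u(x,-1)>0$. Taylor's formula along the geodesic of steepest descent gives
\[
0\le u(x,-1)-s|\nabla u|(x,-1)+C_2Us^2\qquad\text{for }0\le s<r_0.
\]
Choose $s:=\frac{r_0}2\big(u(x,-1)/(C_0U)\big)^{1/2}$, which is at most $r_0/2$ by the first estimate.
\end{proof}

\begin{lemma}\label{exist}
There is a positive solution of $\square^*u=0$ on $M\times[-1,0)$ satisfying \eqref{moment}.
\end{lemma}

\begin{proof}
Let $t_i:=-1/i$, and choose smooth relatively compact domains $\Omega_i\supset\{\rho(\cdot,-2)\le i\}$. Solve $\square^*u_i=0$ on $\Omega_i\times[-2,t_i]$ with zero boundary values. As data at time $t_i$ take a smooth non-negative function of integral one, compactly supported in $\{\rho(\cdot,t_i)<0\}$. Then $u_i\ge0$ and $\partial_t(u_i\,dV)=-\Delta u_i\,dV$. The outer normal derivative of $u_i$ is non-positive, so $\int u_i\,dV\le1$ for $t\le t_i$.

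For $1\le L\le i$, let $\chi_L(z):=(1-z/L)_+^3$. The function $\zeta:=-\chi_L'(\rho)u_i$ is non-negative, Lipschitz and compactly supported in $\Omega_i$. By Lemma \ref{rho}, for almost every $t$,
\[
\frac d{dt}\int\chi_L(\rho)u_i\,dV=\int\big(-\zeta\,\partial_t\rho-\langle\nabla\rho,\nabla\zeta\rangle-\chi_L''(\rho)|\nabla\rho|^2u_i\big)dV\le0.
\]
Hence $\int\chi_L(\rho)u_i\,dV\ge1$ for all $t\le t_i$. By \eqref{supbound} and the equation, a subsequence converges locally on $M\times[-1,0)$ to a smooth solution $u\ge0$, and
\[
\int_Mu\,dV\le1\le\int_M\chi_L(\rho)u\,dV\qquad\text{for all }L\ge1.
\]
Letting $L\to\infty$ shows that $\int u\,dV=1$ at every time. In particular $u>0$, by the strong maximum principle. The functions $L(1-\chi_L(\rho))$ are uniformly bounded below, converge to $3\rho$, and have non-positive integral against $u\,dV$. Fatou's lemma gives $\int\rho u\,dV\le0$, which implies \eqref{moment}.
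\end{proof}

\subsection{Entropy and Volume}
Fix this solution $u=(4\pi\tau)^{-n/2}e^{-f}$ and set
\[
H:=2\Delta f-|\nabla f|^2+\Sh,\qquad v:=(\tau H+f-n)u.
\]
The next formula is Perelman's \cite[Proposition 9.1]{per}, in its known version for \eqref{hrf}; compare \cite{mul,bai,dim}. We include the computation.

\begin{lemma}\label{perelman}
We have $-\square^*v=D-\tau\dot\alpha|\nabla\phi|^2u\ge D$.
\end{lemma}

\begin{proof}
Let $\cL:=\partial_t+\Delta-2\langle\nabla f,\nabla\,\cdot\,\rangle$, so that $-\square^*(Pu)=u\,\cL P$ for every function $P$. By \eqref{fev} and \eqref{Sev},
\begin{align*}
(\partial_t+\Delta)\Delta f&=2\langle\cS,\nabla^2f\rangle-2\alpha\big\langle\tau_g\phi,\langle\nabla\phi,\nabla f\rangle\big\rangle+\Delta(|\nabla f|^2-\Sh),\\
(\partial_t+\Delta)|\nabla f|^2&=2\cS(\nabla f,\nabla f)-2\langle\nabla f,\nabla(\Delta f-|\nabla f|^2+\Sh)\rangle+\Delta|\nabla f|^2,\\
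(\partial_t+\Delta)\Sh&=2\Delta\Sh+2|\cS|^2+2\alpha|\tau_g\phi|^2-\dot\alpha|\nabla\phi|^2.
\end{align*}
Combining these with Bochner's formula for $\Delta|\nabla f|^2$ gives
\[
\cL H=2|\cS+\nabla^2f|^2+2\alpha|\tau_g\phi-\langle\nabla\phi,\nabla f\rangle|^2-\dot\alpha|\nabla\phi|^2.
\]
Since $\cL f=-|\nabla f|^2-\Sh+\frac n{2\tau}$, we have $\cL(\tau H+f)=\tau\cL H-2(\Sh+\Delta f)+\frac n{2\tau}$. Completing the square proves the claim.
\end{proof}

We now show that the entropy is finite and equals $\log\vartheta$ up to a bounded error. Bamler \cite{bam} has related comparisons between entropy and volume for general Ricci flows. Under the Type I bound, the first moment in \eqref{moment} is all that is needed.

\begin{lemma}\label{compare}
For $t\in[-\frac12,0)$ we have $\int_M|v-u\log\vartheta|\,dV\le C$.
\end{lemma}

\begin{proof}
First, \eqref{harnack} gives
\[
|v-fu|=\Big|\tau\Big(\frac{|\nabla u|^2}u-2\Delta u+\Sh u\Big)-nu\Big|\le C\,u(\cdot,2t),
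\]
so $\int|v-fu|\,dV\le C$. It remains to bound $\int|f-\log\vartheta|\,u\,dV$.

By Bishop--Gromov comparison, $\Vol B_t(y,s\sqrt\tau)\le Ce^{Cs}\Vol B_t(y,r_0\sqrt\tau)$ for all $y\in M$ and $s>0$. We use this once around $x$, with $s=1+d(x,t)/\sqrt\tau$, and once on annuli around $p$. For a large constant $\mu$ we obtain
\[
\Vol B_t(x,r_0\sqrt\tau)\ge C^{-1}e^{-Cd(x,t)/\sqrt\tau}\tau^{n/2}\vartheta,\qquad\int_Me^{-\mu d/\sqrt\tau}dV\le C\tau^{n/2}\vartheta.
\]
The first inequality and \eqref{supbound} give $f-\log\vartheta\ge-C(1+d/\sqrt\tau)$. The second says that $z:=f-\log\vartheta-\mu d/\sqrt\tau$ satisfies $\int e^zu\,dV\le C$. As $z\le e^z$, we conclude that
\[
|f-\log\vartheta|\le C(1+d/\sqrt\tau)+e^z.
\]
Integrate against $u\,dV$ and use \eqref{moment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
By Lemma \ref{compare}, the $L^1$ norm of $v(\cdot,t)$ is locally bounded in $t\in[-\frac12,0)$, and $\cW(t):=\int_Mv\,dV$ satisfies
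\begin{equation}\label{Wvol}
|\cW-\log\vartheta|\le C.
\end{equation}
Fix $-\frac12\le a<b<0$. A complete manifold of bounded curvature carries a smooth proper function $h\ge0$ with bounded gradient and Hessian \cite{tam}. Choose one for $g(a)$. Since $\cS$ and $\nabla\cS$ are bounded on $[a,b]$, so are $|\nabla h|$ and $|\Delta h|$. Let $\eta_L:=\eta(h/L)$, where $\eta$ is smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\eta_L\nearrow1$ and $\Delta\eta_L\to0$ uniformly as $L\to\infty$. By Lemma \ref{perelman},
\[
\frac d{dt}\int_Mv\eta_L\,dV\ge\int_MD\eta_L\,dV-\int_Mv\,\Delta\eta_L\,dV.
\]
Integrating in time and letting $L\to\infty$ gives
\[
\cW(b)-\cW(a)\ge\int_a^b\int_MD\,dV\,dt\ge0.
\]
Thus $\cW\ge\cW(-\frac12)$, and \eqref{Wvol} bounds $\vartheta$ away from zero. Conversely, $\vartheta\le C$ by Bishop--Gromov comparison. So \eqref{Wvol} bounds $\cW$ from above, and the integral of $D$ is finite.
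\end{proof}

\section{A Local Regularity Theorem for Type I Flows}\label{sreg}
The Type I bound turns \eqref{Qev} into a linear inequality with a potential of size $1/\tau$. A barrier growing like a high power of $1/\tau$ dominates such a potential. Multiplying it by a high power of $(\rho-1)_+$ makes it vanish near $p$, at the cost of a bounded error.

\begin{proof}[Proof of Theorem \ref{regular}]
By Proposition \ref{deriv}, $Q\le K_1^2/\tau^2$ on $[-1,0)$ for some constant $K_1$. With $c$ as in \eqref{Qev}, fix an integer $k\ge2+2cK_1$ and $\e\in(0,\frac12)$ such that $2c(2\e)^{3/2}<\e/2$. Set $m:=2k+2$, $\delta:=\e/(2m^m)$ and
\[
F(z,t):=\e(2+t)+G(z,t),\qquad G(z,t):=\delta\,\frac{(z-1)_+^m}{\tau^k}.
\]
In terms of $y:=(z-1)_+^2/\tau$ we have $G/\tau=\delta y^{k+1}$ and
\[
G_{zz}\le\delta m^2y^k\le\delta(y^{k+1}+m^m)=G/\tau+\e/2,
\]
as one sees by distinguishing $y\ge m^2$ and $y\le m^2$. Since $G_t=kG/\tau$, it follows that
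\begin{equation}\label{barrier}
F_t-F_{zz}\ge\frac\e2+(k-1)\frac G\tau.
\end{equation}

We claim that $Q<F(\rho,t)$ on $M\times[-1,0)$. Let $z_0:=1+(K_1^2/\delta)^{1/m}$ and $\Lambda:=z_0+A$. Where $\rho\ge z_0$ the claim holds, because there $G\ge K_1^2/\tau^k\ge Q$. At $t=-1$ the remaining points lie in $B_{-1}(p,\Lambda)$, where it holds by hypothesis. So if the claim fails, the compactness of $\{\rho(\cdot,-1)\le z_0\}$ provides an earliest point of failure, at a time $t_0>-1$. At this point $G\le Q\le2\e+G$, and in particular $G^{1/2}\le K_1/\tau$. By \eqref{Qev},
\[
\square Q\le2c(2\e)^{3/2}+2c\,G^{3/2}<\frac\e2+2cK_1\frac G\tau.
\]
This contradicts \eqref{barrier} and Lemma \ref{touch}, and the claim follows.

As $\rho\le d$, we get $Q<2\e<1$ on $B_t(p,1)$ for all $t\in[-1,0)$. Hence $|\cS|\le C_*$ on these balls, for some constant $C_*$. We finish as in \cite[Lemma 2.9]{emt}, with $r_1:=e^{-C_*}$. Take a curve starting at $p$ whose $g(-1)$-length is less than $r_1$. As long as its length is less than $1$, it lies in $B_t(p,1)$, so its length is less than $r_1e^{C_*(t+1)}\le1$. It therefore never leaves $B_t(p,1)$, and $B_{-1}(p,r_1)\subset B_t(p,1)$ for all $t\in[-1,0)$.
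\end{proof}

\section{Proof of the Main Theorem}\label{smain}
Pointed Cheeger--Gromov convergence to a complete flow $(M_\infty,g_\infty(t),\phi_\infty(t),p_\infty)$ means the following. There are open sets $U_j$ exhausting $M_\infty$ and embeddings $\Psi_j\colon U_j\to M$ with $\Psi_j(p_\infty)=p$, such that $\Psi_j^*g_j\to g_\infty$ and $\phi_j\circ\Psi_j\to\phi_\infty$ locally uniformly on $M_\infty\times(-\infty,0)$. The same holds for all spatial derivatives, and for the first time derivatives of these. Higher time derivatives are discussed in Remark \ref{time}.

We use the classical compactness theorem for manifolds \cite{cgt}, \cite[Theorem 2.3]{ham2}. Consider complete pointed $n$-manifolds with uniform bounds on each $|\nabla^k\Rm|$ and a uniform positive lower bound on the volume of the unit ball at the base point. Then a subsequence converges smoothly to a complete pointed $n$-manifold.

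\begin{proof}[Proof of Theorem \ref{main}]
We may assume \eqref{H}, so that $g_j(t)=\lambda_jg(t/\lambda_j)$, and that $\lambda_j\ge2$. By Proposition \ref{deriv}, on $[-2\lambda_j,0)$ the rescaled flows satisfy
\begin{equation}\label{scaled}
J_k\le C_k\tau^{-k},\qquad\Sh\ge-\frac n{2\lambda_j}.
\end{equation}

(i) The unit ball of $g_j(-1)$ at $p$ has volume $\vartheta(-1/\lambda_j)$, which is bounded below by Theorem \ref{entropy}. So a subsequence of $(M,g_j(-1),p)$ converges to a complete manifold, by means of embeddings $\Psi_j$. As in \cite[Lemma 2.4]{ham2}, integrate $\partial_tg_j=-2\cS_j$ and its spatial derivatives in time, using \eqref{scaled}. This shows that on compact time intervals the metrics $\Psi_j^*g_j(t)$ are uniformly equivalent to $\Psi_j^*g_j(-1)$, and have locally bounded spatial derivatives of all orders. The maps $\phi_j\circ\Psi_j$ have such bounds too, by \eqref{scaled} and the compactness of $N$. The equations \eqref{hrf} then bound the first time derivatives.

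By the Arzel\`a--Ascoli theorem, a further subsequence converges together with all spatial derivatives. Since $\alpha_j\to\alpha_\infty$ locally uniformly, \eqref{hrf} shows that the first time derivatives converge as well. The limit solves \eqref{hrf} with the constant $\alpha_\infty$, so it is smooth. Each $g_\infty(t)$ is equivalent to $g_\infty(-1)$ and hence complete.

\medskip
(ii) Take any convergent subsequence. With $u$ from Theorem \ref{entropy}, set $u_j(x,t):=\lambda_j^{-n/2}u(x,t/\lambda_j)$. These functions solve the conjugate heat equations of the rescaled flows, and they satisfy the scale invariant estimates \eqref{moment} and \eqref{supbound}. The volumes in \eqref{supbound} are locally bounded below, since the metrics converge. So along a further subsequence $u_j\circ\Psi_j$ converges locally uniformly, with all spatial derivatives, to a solution $u_\infty\ge0$ of the conjugate heat equation of the limit.

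By \eqref{moment}, at least half of the mass of $u_j(\cdot,t)$ lies in $B_{g_j(t)}(p,2A\sqrt\tau)$. Since $g_\infty(t)$ is complete, for large $j$ this ball lies in the image under $\Psi_j$ of a fixed compact set. Hence $u_\infty(\cdot,t)\not\equiv0$ for every $t$, and $u_\infty>0$ by the strong maximum principle.

Write $u_\infty=(4\pi\tau)^{-n/2}e^{-f_\infty}$ and form the corresponding quantity $D_\infty$. The measure $D\,dV\,dt$ is scale invariant. Thus for every compact $E\subset M_\infty$ and all $a<b<0$, Theorem \ref{entropy} gives
\[
\int_a^b\int_ED_\infty\,dV\,dt\le\lim_{j\to\infty}\int_{a/\lambda_j}^{0}\int_MD\,dV\,dt=0.
\]
Since $u_\infty>0$ and $\alpha_\infty>0$, both equations in \eqref{soliton} hold. By \eqref{scaled} the limit satisfies $|\cS|\le C/\tau$, so Lemma \ref{canonical} completes the proof of (ii).

\medskip
(iii) Suppose that $g_\infty$ is flat at some time. By self-similarity it is then flat at all times. Passing to the limit in \eqref{scaled} gives $0\le\Sh_\infty=-\alpha_\infty|\nabla\phi_\infty|^2$. So $\phi_\infty$ is constant, and $Q$ vanishes on the limit. For some large $j$ the flow $(g_j,\phi_j)$ therefore satisfies $Q(\cdot,-1)<\e$ on $B_{g_j(-1)}(p,\Lambda)$. It also satisfies \eqref{H}, with constants independent of $j$. By Theorem \ref{regular}, the curvature of $g(t)$ is at most $\lambda_j$ on a fixed neighbourhood of $p$ for $t\in[-1/\lambda_j,0)$. At earlier times it is bounded by the Type I condition. Hence $p$ is not singular.
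\end{proof}

\begin{remark}\label{time}
If $\alpha_j\to\alpha_\infty$ in $C^\infty_{loc}$, for instance if $\alpha$ is constant or smooth up to $T$, then differentiating \eqref{hrf} gives convergence of all space-time derivatives. For a general non-increasing $\alpha$ this is false. To see this, let $M=N$ be the unit two-sphere, $\phi=\mathrm{id}$ and $\alpha\in[\frac14,\frac12]$. Then $g(t)=\sigma(t)g_{S^2}$ with $\sigma(t)=\int_t^T(2-2\alpha)$ is a Type I flow. The area of $g_j(t)$ has second derivative $8\pi\dot\alpha_j(t)$, which is unbounded as $j\to\infty$ if $\alpha$ makes short and steep descents at the times $T-1/\lambda_j$.
\end{remark}

\end{document}
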